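\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{url}
\usepackage{a4wide}

\newtheorem*{DSC}{Duffin-Schaeffer Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\begin{document}

\title[Real and $p$-adic approximation by reversal of digits]{Transfer between real and $p$-adic approximation\\ by reversal of digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haynes proved two transfer principles linking the Duffin-Schaeffer Conjecture with its $p$-adic analogue. Quasi-independence on average over the reals implies the $p$-adic conjecture for every prime, and quasi-independence on average in $\Q_p$ implies the real conjecture for denominators of bounded $p$-adic valuation. We prove both by one short argument. If $0<a<n$ and $p\nmid n$, then the real expansion of $a/n$ in base $p$ and the $p$-adic expansion of $-a/n$ are one periodic sequence read in opposite directions. This gives an exact identity between real and $p$-adic overlaps. The rest of the proof uses only the Chinese Remainder Theorem, inclusion-exclusion and basic probability.
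\end{abstract}

\maketitle

\section{Introduction}
We write $\varphi$ for Euler's function, $\omega(n)$ for the number of primes dividing $n$, and $(a,n)$ for a greatest common divisor. The letters $p$ and $q$ are reserved for primes, and $\psi$ for a function from $\N$ to $[0,\infty)$. The Haar probability measures on $\R/\Z$ and $\Z_p$ are $\mu_\infty$ and $\mu_p$, and $\|x\|$ is the distance from $x$ to $\Z$. Constants implied by $\ll$ are absolute.

The points of the circle which are within $\psi(n)$ of a reduced fraction with denominator $n$ form the set
\[A_n(\psi)=\{x\in\R/\Z:\|x-a/n\|\le\psi(n)\text{ for some }a\in\Z\text{ with }(a,n)=1\}.\]
Let $W_\infty(\psi)=\limsup_n A_n(\psi)$. In 1941 Duffin and Schaeffer \cite{DS} proposed the following criterion for its measure.
\begin{DSC}
The set $W_\infty(\psi)$ has measure one if $\sum_n\mu_\infty(A_n(\psi))$ diverges, and measure zero if it converges.
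\end{DSC}
Haynes \cite{Haynes} introduced the $p$-adic sets
\[\E_n(\psi)=\{x\in\Z_p:|x-a/n|_p\le\psi(n)\text{ for some }a\in\Z\text{ with }|a|\le n,\ (a,n)=1\}\]
and $W_p(\psi)=\limsup_n\E_n(\psi)$, and made the corresponding conjecture.
\begin{conjecture}\label{padicconj}
The set $W_p(\psi)$ has measure one if $\sum_n\mu_p(\E_n(\psi))$ diverges, and measure zero if it converges.
\end{conjecture}
In both statements the convergence half is the Borel-Cantelli Lemma, so only the divergence half will concern us.

A sequence of events $B_n$ in a probability space with measure $\mu$ is \emph{quasi-independent on average} if
\begin{equation}\label{QIA}
\limsup_{N\to\infty}\frac{\big(\sum_{n\le N}\mu(B_n)\big)^2}{\sum_{m,n\le N}\mu(B_m\cap B_n)}>0.
\end{equation}
Following \cite{Haynes}, we name two hypotheses.
\begin{enumerate}
\item[(i)] $(QIA_\infty)$: the sets $A_n(\psi)$ satisfy \eqref{QIA} for every $\psi$ with $\sum_n\mu_\infty(A_n(\psi))=\infty$.
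\item[(ii)] $(QIA_p)$: the sets $\E_n(\psi)$ satisfy \eqref{QIA} for every $\psi$ with $\sum_n\mu_p(\E_n(\psi))=\infty$.
\end{enumerate}
Our purpose is to give a simpler proof of the main results of that paper, \cite[Theorems 1 and 2]{Haynes}.
\begin{theorem}[Haynes]\label{ptoR}
Suppose that $(QIA_p)$ holds for a prime $p$, and let $N\in\N$. Then the Duffin-Schaeffer Conjecture holds for every $\psi$ which vanishes on the multiples of $p^{N+1}$. In particular it holds for every $\psi$ with squarefree support.
\end{theorem}
\begin{theorem}[Haynes]\label{Rtop}
The hypothesis $(QIA_\infty)$ implies Conjecture \ref{padicconj} for all $p$ and all $\psi$.
\end{theorem}

Both conjectures have since been proved. The real one is a theorem of Koukoulopoulos and Maynard \cite{KM}, and a shorter proof was found by Hauke-Treuer, Vazquez and Walker \cite{HVW}. Kristensen and Laursen \cite{KL} obtained the $p$-adic one by combining the estimates of \cite{KM} with Theorem \ref{Rtop}, which they quote from \cite{Haynes}. Li's work on equivalent forms of Conjecture \ref{padicconj} \cite{Li} also relies on Haynes's lemmas. We know of no proof of the transfer itself other than the original one. None of these results is used in our proof.

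The main idea can be seen in the expansions
\[\tfrac17=0.001\,001\ldots\ \text{ in base }2,\qquad -\tfrac17=1+2^3+2^6+\cdots\ \text{ in }\Z_2,\]
whose periods $001$ and $100$ are mirror images. Multiplication by $p$ modulo one shifts such a sequence of digits, and it permutes the reduced fractions with any given denominator prime to $p$. Hence the number of pairs of fractions with given denominators which share $k$ consecutive digits does not depend on the position of those digits. One position measures real proximity and another measures $p$-adic proximity.

The argument differs from that of \cite{Haynes} in four places.
\begin{enumerate}
\item[(i)] Overlaps are compared there through a product formula in the group ring of $\Q/\Z$, due to Haynes and Homma \cite{HH}. Here they are compared by a bijection (Lemma \ref{reversal}), which lets us treat both directions at once.
\item[(ii)] Full measure is reached there through Gallagher's zero-one law \cite{Gallagher} and a $p$-adic counterpart, which rest on a lemma of Cassels and on the density theorem. Here Kolmogorov's zero-one law suffices for both fields (Lemma \ref{full}).
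\item[(iii)] Large values of $\psi$ are handled there by the sieve estimates of Pollington and Vaughan \cite{PV} and a separate $p$-adic analysis. Here one elementary count serves for both fields (Lemma \ref{count}).
\item[(iv)] Denominators divisible by $p$ in Theorem \ref{ptoR} require a second group ring computation there. Here they require a translation of the circle.
\end{enumerate}

Several ingredients are borrowed. The description of the digits of a rational number is classical; see \cite{Conrad} for an account of the $p$-adic side. The use of the map $x\mapsto px$ to reach full measure is Gallagher's idea. Shrinking $\psi$ slowly while keeping a series divergent is a familiar device, found for example in \cite{Li}, and Khalil and Luethi \cite[Section 12]{KhL} likewise combine a smaller approximating function with ergodicity. Lemma \ref{count} is an easy case of the overlap estimate of \cite{PV}, in a range also exploited in \cite{HPV}, and its proof begins as in \cite{PV}. Our contribution is to base the transfer on reversal of digits and to arrange the rest around it.

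Section \ref{zeroone} introduces the digits and gives a criterion for full measure. Section \ref{overlap} treats overlaps, and Section \ref{proofs} proves the two theorems.

\section{Digits and a zero-one law}\label{zeroone}
Fix a prime $p$, and let $v$ stand for either $\infty$ or $p$. Give $X=\{0,\ldots,p-1\}^\N$ the uniform product measure $\nu$, and let $\sigma(x_1,x_2,\ldots)=(x_2,x_3,\ldots)$. Define
\[\pi_\infty(x)=\sum_{i\ge1}x_ip^{-i}\in\R/\Z,\qquad \pi_p(x)=-\sum_{i\ge1}x_ip^{i-1}\in\Z_p.\]
The map $\pi_v$ carries $\nu$ to $\mu_v$. If two sequences agree in their first $k$ places, then their images under $\pi_v$ are at distance at most $p^{-k}$.

For $n\ge2$ put
\[R_n=\{a/n:0<a<n,\ (a,n)=1\}.\]
Suppose that $p\nmid n$. Then $Tr=pr-\lfloor pr\rfloor$ defines a permutation $T$ of $R_n$, so each $r\in R_n$ has a two-sided sequence of digits
\[\delta_i(r)=pT^{i-1}r-T^ir\in\{0,\ldots,p-1\}\qquad(i\in\Z).\]
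These satisfy
\begin{equation}\label{shift}
\delta_i(T^kr)=\delta_{i+k}(r)\qquad(i,k\in\Z).
\end{equation}
Reading forwards and backwards gives two points of $X$,
\[c_\infty(r)=(\delta_1(r),\delta_2(r),\ldots),\qquad c_p(r)=(\delta_0(r),\delta_{-1}(r),\ldots).\]
The telescoping sums
\begin{equation}\label{telescope}
\sum_{i=1}^k\delta_i(r)p^{-i}=r-p^{-k}T^kr,\qquad -\sum_{i=1}^k\delta_{1-i}(r)p^{i-1}=r-p^kT^{-k}r
\end{equation}
show that $\pi_v(c_v(r))=r$ for both values of $v$, because $R_n$ lies both in $(0,1)$ and in $\Z_p$. Also, by \eqref{shift}, the set $c_v(R_n)$ is mapped into itself by $\sigma$.

Now suppose that we are given a set $S$ of integers $n\ge2$ prime to $p$, and an integer $k_n\ge0$ for each $n\in S$. For $n\in S$ and $x\in X$ let
\[f_n^v(x)=\#\{r\in R_n: x\text{ and }c_v(r)\text{ agree in their first }k_n\text{ places}\},\]
and put
\[w_n=\int f_n^v\,d\nu=\varphi(n)p^{-k_n}.\]
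For $n\notin S$ we set $f_n^v=0$ and $w_n=0$.

\begin{lemma}\label{full}
Let $v\in\{\infty,p\}$. Suppose that $\sum_nw_n=\infty$ and that
\begin{equation}\label{moment}
\limsup_{N\to\infty}\frac{\big(\sum_{n\le N}w_n\big)^2}{\sum_{m,n\le N}\int f_m^vf_n^v\,d\nu}>0.
\end{equation}
If $p^{k_n}\psi(n)\to\infty$ as $n\to\infty$ in $S$, then $\mu_v(W_v(\psi))=1$.
\end{lemma}
\begin{proof}
Write $\eta$ for the upper limit in \eqref{moment}. Let $F_N=\sum_{n\le N}f_n^v$ and $U_K=\bigcup_{n>K}\{f_n^v>0\}$. For $N>K$ the function $F_N-F_K$ vanishes outside $U_K$, so the Cauchy-Schwarz inequality gives
\[\Big(\sum_{K<n\le N}w_n\Big)^2\le\nu(U_K)\int F_N^2\,d\nu.\]
Since $\sum w_n$ diverges, $\nu(U_K)\ge\eta$ for every $K$. The sets $U_K$ decrease, so $\nu(\bigcap_KU_K)\ge\eta$.

For $n\in S$ let $\kappa_n(x)\in\{0,1,\ldots,\infty\}$ be the length of the longest initial segment which $x$ shares with a member of $c_v(R_n)$. The set
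\[V=\Big\{x\in X:\limsup_{n\to\infty,\ n\in S}(\kappa_n(x)-k_n)>-\infty\Big\}\]
contains $\bigcap_KU_K$. As $\sigma$ maps $c_v(R_n)$ into itself we have $\kappa_n(\sigma x)\ge\kappa_n(x)-1$, and hence $V\subseteq\sigma^{-1}V$. Thus the sets $\sigma^{-j}V$ increase with $j$. They all have measure $\nu(V)>0$ and their union is a tail event, so $\nu(V)=1$ by Kolmogorov's zero-one law.

If $x\in V$, then there is a $t$ such that $\kappa_n(x)\ge k_n-t$ for infinitely many $n\in S$. For these $n$ the point $\pi_v(x)$ is within $p^{t-k_n}$ of a member of $R_n$, and $p^{t-k_n}\le\psi(n)$ once $n$ is large. Therefore $V\subseteq\pi_v^{-1}(W_v(\psi))$, and the lemma follows.
\end{proof}

\section{Overlap estimates}\label{overlap}
The next lemma is the transfer. It shows that condition \eqref{moment} is the same for $v=\infty$ and for $v=p$.
\begin{lemma}\label{reversal}
Let $m,n\in S$ and $k=\min\{k_m,k_n\}$. Then
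\[\int f_m^pf_n^p\,d\nu=\int f_m^\infty f_n^\infty\,d\nu\le p^{-\max\{k_m,k_n\}}\,\#\{(r,s)\in R_m\times R_n:|r-s|<p^{-k}\}.\]
\end{lemma}
\begin{proof}
Expand $\int f_m^vf_n^v\,d\nu$ as a sum over $R_m\times R_n$. A pair $(r,s)$ contributes $p^{-\max\{k_m,k_n\}}$ if $c_v(r)$ and $c_v(s)$ agree in their first $k$ places, and zero otherwise. By \eqref{shift}, the first $k$ entries of $c_p(T^kr)$ are $\delta_k(r),\ldots,\delta_1(r)$, which are those of $c_\infty(r)$ in reverse order. So the permutation $(r,s)\mapsto(T^kr,T^ks)$ takes the pairs which contribute for $v=\infty$ onto the pairs which contribute for $v=p$. This proves the equality. If $(r,s)$ contributes for $v=\infty$, then \eqref{telescope} gives $|r-s|=p^{-k}|T^kr-T^ks|<p^{-k}$, which proves the inequality.
\end{proof}

When the radii $p^{-k_n}$ are large we can bound the right hand side directly.
\begin{lemma}\label{count}
If $m,n\ge2$ and $\Delta\ge\frac12(mn)^{-1/2}$, then
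\[\#\{(r,s)\in R_m\times R_n:0<|r-s|\le\Delta\}\ll\Delta\varphi(m)\varphi(n).\]
\end{lemma}
\begin{proof}
Write $d=(m,n)$, $m=dm'$ and $n=dn'$. Put $M=m'n'$, $L=dM$ and $D=\Delta L$, so that the hypothesis reads $M\le4D^2$. For a pair $(a/m,b/n)$ which is counted, the integer
\[j=an'-bm'=L(a/m-b/n)\]
satisfies $1\le|j|\le D$. It is prime to $M$, since $(an',m')=(bm',n')=1$. We may assume that $D\ge1$.

For fixed $j$, the integer solutions of $an'-bm'=j$ are $a=a_0+tm'$, $b=b_0+tn'$, and the condition $0<a<m$ confines $t$ to a block of $d$ consecutive integers. A prime $q\mid d$ is not allowed to divide $a$ or $b$. This excludes at least one class of $t$ modulo $q$, because $(m',n')=1$. If $q\nmid jM$ it excludes two, because then $q\mid a$ and $q\mid b$ each define one class and cannot hold together. By the Chinese Remainder Theorem and the inequality $1-2/q\le(1-1/q)^2$, the number of pairs belonging to $j$ is at most
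\[\varphi(d)\prod_{q\mid L,\ q\nmid jM}\Big(1-\frac1q\Big)\le\frac{\varphi(d)\varphi(L)}{L}\cdot\frac{M}{\varphi(M)}\cdot\frac{|j|}{\varphi(|j|)}.\]
Since $\varphi(d)\varphi(L)=\varphi(m)\varphi(n)$, it remains to show that the product of the last two factors has sum $\ll D$ over $j$.

We have $j/\varphi(j)\le\zeta(2)\sum_{e\mid j}1/e$ for $j\ge1$, and $M/\varphi(M)\le2^{\omega(M)}$. By inclusion-exclusion, at most $y\varphi(M)/M+2^{\omega(M)}$ positive integers up to $y$ are prime to $M$. Hence
\[\frac{M}{\varphi(M)}\sum_{\substack{1\le j\le D\\(j,M)=1}}\frac{j}{\varphi(j)}\ll\sum_{e\le D}\frac1e\Big(\frac De+4^{\omega(M)}\Big)\ll D+4^{\omega(M)}\log 2D.\]
Finally $4\le q^{1/4}$ for all but finitely many primes $q$, so $4^{\omega(M)}\ll M^{1/4}\ll D^{1/2}$. The last display is therefore $\ll D$.
\end{proof}

\section{Proofs of Theorems \ref{ptoR} and \ref{Rtop}}\label{proofs}
Adding the measures of the intervals or balls involved shows that, for $n\ge2$,
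\begin{equation}\label{trivial}
\mu_\infty(A_n(\psi))\le2\varphi(n)\psi(n)\quad\text{and}\quad\mu_p(\E_n(\psi))\le2\varphi(n)\psi(n).
\end{equation}
We deduce both theorems from one symmetric statement.
\begin{lemma}\label{main}
Suppose that at least one of $(QIA_\infty)$ and $(QIA_p)$ holds. If
\[\sum_{p\nmid n}\varphi(n)\psi(n)=\infty,\]
then $\mu_\infty(W_\infty(\psi))=\mu_p(W_p(\psi))=1$.
\end{lemma}
\begin{proof}
Replacing $\psi$ by $\min\{\psi,1\}$ preserves the divergence, so assume that $\psi\le1$. Let $S=\{n\ge2:p\nmid n,\ \psi(n)>0\}$. Divide $S$ into consecutive finite blocks so that the sum of $\varphi(n)\psi(n)$ over the $h$th block is at least $h$. For $n$ in that block let $p^{-k_n}$ be the largest power of $p$ not exceeding $\psi(n)/h$. Then $p^{k_n}\psi(n)\to\infty$ along $S$, and $\sum w_n$ diverges because each block contributes at least $1/p$. After replacing $S$ by a subset on which this series still diverges, we are in one of the two cases below. By Lemmas \ref{full} and \ref{reversal}, it suffices in each case to verify \eqref{moment} for one value of $v$.

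\emph{Case 1: $p^{k_n}<2n$ for all $n\in S$.} For $m,n\in S$ the number $\Delta=\max\{p^{-k_m},p^{-k_n}\}$ exceeds $\frac12(mn)^{-1/2}$. Pairs $(r,s)\in R_m\times R_n$ with $r=s$ occur only when $m=n$, and then there are $\varphi(n)$ of them. So Lemmas \ref{reversal} and \ref{count} give
\[\sum_{m,n\le N}\int f_m^\infty f_n^\infty\,d\nu\ll\Big(\sum_{n\le N}w_n\Big)^2+\sum_{n\le N}w_n,\]
and \eqref{moment} follows.

\emph{Case 2: $p^{k_n}\ge2n$ for all $n\in S$.} Choose $v$ for which $(QIA_v)$ holds. Distinct members of $R_n$ differ by at least $1/n$, so Lemma \ref{reversal} gives $\int(f_n^v)^2\,d\nu\le w_n=\int f_n^v\,d\nu$. Thus $f_n^v$, which is integer valued and locally constant, takes only the values $0$ and $1$.

Put $\theta(n)=p^{-k_n}$ for $n\in S$ and $\theta(n)=0$ otherwise. Let $B_n=A_n(\theta)$ if $v=\infty$, and $B_n=\E_n(\theta)$ if $v=p$. If $f_n^v(x)=1$ then $\pi_v(x)\in B_n$. With \eqref{trivial} this shows that, for $m,n\in S$,
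\[w_n\le\mu_v(B_n)\le2w_n\quad\text{and}\quad\int f_m^vf_n^v\,d\nu\le\mu_v(B_m\cap B_n).\]
For $n\notin S$ the set $B_n$ is finite. Hence $\sum\mu_v(B_n)$ diverges, and the quotient in \eqref{moment} is at least a quarter of the quotient in \eqref{QIA}. Applying $(QIA_v)$ to $\theta$ now gives \eqref{moment}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ptoR}]
Suppose that $\sum_n\mu_\infty(A_n(\psi))=\infty$. By \eqref{trivial} and the condition on the support of $\psi$, there is an $\ell\in\{0,\ldots,N\}$ with
\[\sum_{p\nmid m}\varphi(m)\psi(p^\ell m)=\infty.\]
Put $\psi'(m)=\psi(p^\ell m)$ if $p\nmid m$, and $\psi'(m)=0$ otherwise. By Lemma \ref{main} the set $W_\infty(\psi')$ has full measure. The sets $A_m(\psi')$ with $p\mid m$ are finite, so almost every point lies in $A_m(\psi')$ for infinitely many $m$ prime to $p$. For such $m$, and for $(a,m)=1$, the fraction
\[\frac am+\frac1{p^\ell}=\frac{ap^\ell+m}{p^\ell m}\]
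is in lowest terms. Therefore $A_m(\psi')+p^{-\ell}\subseteq A_{p^\ell m}(\psi)$, and $W_\infty(\psi)$ contains a translate of a set of full measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rtop}]
Suppose that $\sum_n\mu_p(\E_n(\psi))=\infty$. If $p\mid n$ and $(a,n)=1$, then $|x-a/n|_p=|n|_p^{-1}$ for every $x\in\Z_p$, so $\E_n(\psi)$ is empty or is all of $\Z_p$. If the second possibility occurs for infinitely many multiples $n$ of $p$, then $W_p(\psi)=\Z_p$. Otherwise the series diverges over the integers prime to $p$. Then $\sum_{p\nmid n}\varphi(n)\psi(n)=\infty$ by \eqref{trivial}, and Lemma \ref{main} completes the proof.
\end{proof}

\section{Final Remarks}
The hypothesis of quasi-independence entered only in Case 2 of Lemma \ref{main}. It is therefore needed only for functions $\theta$ which vanish on the multiples of $p$ and satisfy $\theta(n)\le1/(2n)$.

In this range the real hypothesis is known. By a theorem of Aistleitner, Borda and Hauke \cite[Theorem 2]{ABH}, which refines \cite{KM}, the quotient in \eqref{QIA} for the sets $A_n(\theta)$ tends to $1$ whenever $\theta(n)\le1/(2n)$ for all $n$ and $\sum_n\mu_\infty(A_n(\theta))=\infty$. Using this in Case 2 recovers the theorem of Kristensen and Laursen that Conjecture \ref{padicconj} is true. That real estimate remains the deep part of the unconditional result; what has been simplified here is the passage between the two fields.

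\end{document}
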